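\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
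\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Positions, momenta and spins on the reduced doubles of compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Poisson quotients of the cotangent bundle, the Heisenberg double and the quasi-Poisson double of a compact, simply connected, simple Lie group $G$ carry integrable systems of spin Ruijsenaars--Schneider type, with Poisson brackets governed by dynamical $r$-matrices. Feh\'er posed the problem of separating their variables into positions, canonical momenta and decoupled spins. We solve it for every $G$ and all three doubles. A connected dense open subset of each quotient is identified with an open subset of $T^*T\times(\fg^*/\!/_0T)$, where $T$ is a maximal torus. The same variables are action, angle and spin coordinates for the spin Sutherland models, for their Poisson--Lie deformations, and for the Goldman flows on the moduli space of flat connections on the one-holed torus. The entire spin space occurs over an explicit shifted Weyl chamber or alcove, and for the first two doubles we show that this region is optimal. The proof contracts the phase space by a Liouville flow. This flow is controlled by principal minors of $G$ in the first two cases and by principal minors of its loop group in the third.
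\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many-body systems of Sutherland and Ruijsenaars--Schneider type arise in dual pairs by Hamiltonian reduction \cite{KKS,FGNR}. One starts from a space of pairs of matrices, diagonalizes either member of the pair, and reads its eigenvalues as particle positions. Special values of the moment map give spinless systems. General values give systems with internal degrees of freedom, which are integrable in the degenerate sense \cite{Res,FF}.

Let $G$ be a compact, connected and simply connected Lie group with simple Lie algebra $\fg$ and maximal torus $T$. Feh\'er \cite{F} studied the quotients by $G$ of the cotangent bundle, the Heisenberg double and the internally fused quasi-Poisson double,
\be
\cM=G\times\fg,\qquad \fM=G\times B,\qquad \fD=G\times G,
\ee
where $B$ is the Poisson--Lie dual of $G$. Diagonalizing the first component in $\cM$ or $\fM$ gives the spin Sutherland models and their Poisson--Lie deformations. There an explicit change of variables separates positions, momenta and spins \cite{F,F2}. This paper concerns what happens when the second component is diagonalized.

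\subsection*{The separation problem}
The second component is then described by an element $\lambda$ of an open Weyl chamber or alcove $\cC\subset\ft$, and the first one by a Lax matrix $g\in G$, defined up to conjugation by $T$. By \cite[Theorems 2.4, 3.10 and 4.3]{F}, the reduced Poisson bracket is
\be\label{PB}
\{F,H\}=\la\nabla F,d_\lambda H\ra-\la\nabla H,d_\lambda F\ra
+\la\nabla'F,r(\lambda)\nabla'H\ra-\la\nabla F,r(\lambda)\nabla H\ra .
\ee
The dynamical $r$-matrix vanishes on $\ft$ and acts on root vectors by $r(\lambda)E_\alpha=-\ri f(\alpha(\lambda))E_\alpha$. The function $f$ is given in the following table, together with a function $c$ needed later.
\be\label{table}
\begin{array}{c|c|c|c|c}
\text{double}&\text{second component}&\cC&f(x)&c(x)\\ \hline
\cM&\lambda&\text{chamber}&1/x&\ri x\\
\fM&\Gamma=e^{\ri\lambda}&\text{chamber}&\coth x&\ri\sinh x\\
\fD&Q=e^{\lambda}&\text{alcove}&\tfrac12\cot\tfrac x2&e^{\ri x}-1
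\end{array}
\ee
The commuting Hamiltonians are the class functions of $g$. These systems are called spin Ruijsenaars--Schneider models because the spinless models occur on special leaves for $\mathrm{SU}(n)$. As stressed in \cite[\S2.2 and \S3.4]{F} for $\cM$ and $\fM$, a many-body interpretation was missing. It was an open problem to trade $g$ for momenta conjugate to $\lambda$ and spin variables that decouple from both.

\subsection*{The results}
We solve this problem for all three doubles. Let $\fg_\perp$ be the orthogonal complement of $\ft$. On a connected dense open subset of the reduced phase space we construct a real-analytic change of variables
\be\label{change}
g=e^{\theta}\cL(\lambda,\xi),\qquad e^\theta\in T,\quad \xi\in\fg_\perp,
\ee
that turns \eqref{PB} into
\be\label{sepPB}
\{F,H\}=\la d_\theta F,d_\lambda H\ra-\la d_\theta H,d_\lambda F\ra+\la\xi,[d_\xi F,d_\xi H]\ra .
\ee
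The spin $\xi$ is taken modulo $T$, exactly as in the spin Sutherland models. The $r$-matrix has disappeared, and the three doubles differ only in $\cL$ and in the range of $(\lambda,\xi)$. A single chart serves for all coadjoint orbits, including the singular ones. This is Theorem \ref{thm:main}, our main result.

The theorem also controls the range of $\xi$. For $\mathrm{SU}(n)$, let $\xi_1\ge\dots\ge\xi_n$ be the eigenvalues of $-\ri\xi$. All spins with this spectrum occur as soon as neighbouring particles are further apart than $\min(\xi_1,-\xi_n)$. This extends the minimal distance between particles that is familiar from the spinless models. For $\cM$ and $\fM$, Theorem \ref{thm:opt} shows that no other choice of separated variables improves the corresponding bound, for any $G$. Proposition \ref{prop:Lax} gives the many-body form of the Hamiltonians and shows that their non-relativistic limits are the rational, hyperbolic and trigonometric spin Calogero--Moser--Sutherland Hamiltonians.

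\subsection*{Relation to earlier work}
Feh\'er and Fairon \cite{FF} showed that $\lambda$ generates a torus action and obtained action-angle and transversal coordinates near its principal orbits. For $T^*\mathrm{SU}(n)$, Ma and Zhang \cite{MZ} proved that the reduced space is locally a product with this torus, also along singular strata, wherever the action is free. These results are local in the transversal directions and do not identify the transversal variables with Lie--Poisson spins. The type A models with vector spins \cite{KZ,AF} come from larger phase spaces, and their spin brackets depend on the positions.

For $\cM$ and one fixed $\lambda$, the quotient by the torus is a product of two flag manifolds. The symplectic embedding of a dense open subset of this product into $T^*(G/T)$ is an instance of the canonical domains of Mart\'inez Torres \cite{MT}; see also \cite{Bi,BK}. We claim no novelty for that special case. The other two doubles come with no K\"ahler structure on which to run a gradient flow. For $\fM$ we obtain the required positivity from the $r$-matrix. For $\fD$ we compare a unitary flat connection with an Abelian holomorphic one, in the spirit of \cite{AlMa,MeTa}. Liouville flows are linearized by the method of \cite{BLM,Me}. That reduced spaces simplify for large weights is a theme of \cite{GLS}, and our bound is a classical counterpart of the formula for tensor product multiplicities in \cite{PRV}.

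\subsection*{Layout and notations}
Section \ref{S2} puts the doubles on a common footing and states the main theorem. Section \ref{S3} gives a criterion for separation, which is verified in Sections \ref{S4} and \ref{S5}. Section \ref{S6} completes the proof and shows optimality, and Section \ref{S7} describes the Hamiltonians. Auxiliary facts are collected in Appendix \ref{A}.

We use matrix notation, and `analytic' means real-analytic. The invariant inner product $\la-,-\ra$ on $\fg$ is positive definite and is extended bilinearly to $\fg^\bC$. This changes the brackets of \cite{F} by an overall sign. Bar, $\Re$ and $\Im$ refer to the real form $\fg$. Roots and weights are real on $\ft$, so that $[H,E_\alpha]=\ri\alpha(H)E_\alpha$. The opposite Borel subgroups of $G^\bC$ are $B_\pm$, with nilradicals $\fn_\pm$. We set $\la X,\nabla F\ra+\la X',\nabla'F\ra=\frac{d}{dt}\big|_{0}F(e^{tX}ge^{tX'})$. The Weyl group is $W$. The group $\cW$ is generated by the reflections $s_j$ in the walls of $\cC$, so it is $W$ for $\cM$ and $\fM$ and the affine Weyl group for $\fD$. For $X\in\fg$, $K(X)$ is the convex hull of the points of $\ft$ conjugate to $X$.

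\section{The doubles as Hamiltonian manifolds}\label{S2}

\subsection{Linearization}
We equip each double, or a dense open part of it, with an invariant analytic symplectic form $\omega$ that has an ordinary moment map $\Phi$. Invariant functions have the same Hamiltonian vector fields for $\omega$ as for the original structure. Our conventions are $\iota_{X_H}\omega=-dH$ and $X_HF=\{F,H\}$, and $\la\Phi,Y\ra$ generates the action of $e^{tY}$.

For $\cM$ we take $\omega=d\la J,dg\,g^{-1}\ra$ and $\Phi=J-g^{-1}Jg$.

For $\fM$ we use the quasi-adjoint action. By \cite[\S3.1]{F}, its $B$-valued moment map $\Lambda$ satisfies $\Lambda^\dagger\Lambda=b^\dagger g^{-1}(bb^\dagger)^{-1}gb$. Define $\Phi$ by $e^{2\ri\Phi}=\Lambda\Lambda^\dagger$. Alekseev's linearization theorem \cite{Al}, \cite[\S3.1]{AMW} gives $\omega$ by adding to the original symplectic form the pullback under $\Phi$ of an explicit exact analytic form on $\fg$.

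For $\fD$ we write the points as $(g^{-1},Q)$. Let $\cV\subset\fg$ consist of the conjugates of those $X\in\ft$ for which $|\alpha(X)|<2\pi$ for all roots. The exponential map embeds $\cV$ as a dense open subset of $G$. On the dense open part of $\fD$ where
\be
Qg^{-1}Q^{-1}g=e^{\Phi}\quad\text{with}\quad\Phi\in\cV,
\ee
the linearized structure is symplectic \cite[\S3]{AMM}, \cite[\S7 and \S10]{AKSM}. It is the extended moduli space of flat connections on the one-holed torus, with the Atiyah--Bott form \cite{Je}, \cite[\S9]{AMM}. For $\cM$ and $\fM$ we put $\cV=\fg$.

Let $M$ be the part of the double where $\Phi$ is defined and the second component is regular. Let $S\subset M$ be the slice on which the second component is as in \eqref{table}, with $\lambda\in\cC$. Then $\lambda$ extends to an invariant function on $M$.\footnote{At the points of $S$ where $g$ represents $w\in W$, conjugation by $e^{tH}\in T$ agrees with the flow of $\la\lambda-w^{-1}\lambda,H\ra$. This confirms the sign of $\Phi$ in all three cases.} We write $c(\lambda)$ for the invertible operator on $\fg_\perp$ given by $E_\alpha\mapsto c(\alpha(\lambda))E_\alpha$.

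\begin{lem}\label{lem:basic}
The following statements hold in all three cases.
\begin{enumerate}
\item[(i)] $M\simeq G\times_TS$, where $T$ acts on $S$ by conjugating $g$. The function $\lambda$ is the moment map of a free $T$-action that commutes with $G$ and is given on $S$ by $g\mapsto tg$.
\item[(ii)] The map $(\lambda,\Phi):M\to\cC\times\cV$ is proper.
\item[(iii)] The set $\tilde L:=\Phi^{-1}(0)$ meets $S$ in $\{g\in T\}$. For $Y\in\fg_\perp$ we have $\Phi(e^Y,\lambda)=-c(\lambda)Y+O(Y^2)$.
\item[(iv)] Writing $g=e^\tau$ on $\tilde L$, the pullback of $\omega$ to $\tilde L$ is $\la d\lambda\wedge d\tau\ra$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim in (i) is clear for $\cM$ and $\fD$. On $\fM$, an element $\eta$ acts as conjugation and dressing by the element $\eta'\in G$ defined by $\eta b_L\in B\eta'$, where $b_L\in B$ depends on the point \cite[\S3.1]{F}. For fixed $b_L$, the map $\eta\mapsto\eta'$ is a diffeomorphism of $G$ that fixes $T$ pointwise. Hence $G\times S\to M$ is a surjective submersion, and only the elements of $T$ move a point of $S$ into $S$. The flows of $\lambda$ are computed in \cite[\S2, Propositions 3.2 and 4.1]{F}.

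Statements (ii) and (iii) follow from the formulas for $\Phi$. For (iv), the $G$-directions are null for $\omega|_{\tilde L}$. Together with the Hamiltonian vector fields of invariant functions they span $T\tilde L$. At $g\in T$ an invariant function has $\nabla F=\nabla'F\in\ft$, so only the first two terms of \eqref{PB} survive.
\end{proof}

\subsection{Separating charts}
We write $T^*(G/T)=G\times_T\fg_\perp$, with points $[u,\xi]$ and canonical one-form $\vartheta_0=-\la\xi,u^{-1}du\ra$. Our model space is
\be\label{model}
\cC\times T\times T^*(G/T)\quad\text{with the symplectic form}\quad\la d\lambda\wedge d\theta\ra+d\vartheta_0 .
\ee
Its $G$-invariant functions are the functions of $(\lambda,e^\theta,\xi)$ that are invariant under conjugation of $\xi$ by $T$. Their Poisson bracket is \eqref{sepPB}.

\begin{defn}
A \emph{separating chart} is a $G$-equivariant symplectomorphism that preserves $\lambda$ and maps a $G\times T$-invariant open subset of $M$ onto a subset $\{(\lambda,\xi)\in\Omega\}$ of \eqref{model}. The $T$-invariant open set $\Omega\subset\cC\times\fg_\perp$ is its \emph{spin domain}, and $\Omega_\lambda$ is the fibre of $\Omega$ over $\lambda$. A pair $(\lambda,X)\in\cC\times\cV$ is \emph{stable} if
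\be\label{stable}
\lambda-s_j\lambda\notin K(X)\quad\text{for every wall of }\cC .
\ee
\end{defn}

Since $G$ is semisimple, $\Phi=-u\xi u^{-1}$ in any separating chart. Each $\lambda-s_j\lambda$ is a multiple of a root, so stability is preserved when $X$ is replaced by $sX$ with $-1\le s\le1$.

\begin{thm}\label{thm:main}
Each of the doubles $\cM$, $\fM$ and $\fD$ has an analytic separating chart with the following properties.
\begin{enumerate}
\item[(a)] Its domain $M^\circ$ is connected, open and dense in the double, and its complement has measure zero. For $\cM$ and $\fM$, it is the part of $M$ where the slice variable $g$ lies in $B_-B_+$.
\item[(b)] Every $\Omega_\lambda$ is a bounded star-shaped neighbourhood of $0$ in $\fg_\perp$.
\item[(c)] Every point of $M$ at which $(\lambda,\Phi)$ is stable belongs to $M^\circ$. Every stable pair $(\lambda,\xi)$ with $\xi\in\fg_\perp$ belongs to $\Omega$.
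\end{enumerate}
\end{thm}

The chart is constructed before taking the quotient by $G$, so it respects all orbit type strata. The following consequence is immediate.

\begin{cor}
The Poisson space $M^\circ/G$ is isomorphic to $T\times(\Omega/T)$ with the bracket \eqref{sepPB}. Let $\cO\subset\cV$ be an adjoint orbit, and let $\cC_\cO$ be the shifted chamber or alcove of those $\lambda$ that form stable pairs with $\cO$. Then the whole part of $\Phi^{-1}(-\cO)/G$ lying over $\cC_\cO$ is isomorphic to
\be
\cC_\cO\times T\times(\cO\cap\fg_\perp)/T
\ee
as a stratified symplectic space. An invariant function $\phi(\lambda)$ of the second component generates the flow $\theta\mapsto\theta+t\,d\phi(\lambda)$, with $\lambda$ and $\xi$ constant.
\end{cor}

The last statement says that $(\lambda,\theta,\xi)$ are action, angle and spin coordinates for the spin Sutherland models, their deformations, and the Goldman flows. For $\cM$ and $\fM$ the manifold $M$ is simply connected, so no separating chart can be defined on all of it.

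\section{Separation by a Liouville flow}\label{S3}

Put $\cN=M/T$ and $L=\tilde L/T\simeq\cC\times G/T$. The fibres $\cN_\lambda$ of $\cN\to\cC$ are the symplectic quotients of $M$ by $T$. They are Hamiltonian $G$-manifolds, with symplectic form $\omega_\lambda$ and moment map $\Phi$.

\begin{prop}\label{prop:crit}
Let $\cU\subset\cN$ be a $G$-invariant open set containing $L$. Suppose that each fibre $\cU_\lambda$ carries a $G$-invariant one-form $\Theta$ with $d\Theta=\omega_\lambda$, which is analytic jointly in the point and $\lambda$. Define $Z$ by $\iota_Z\omega_\lambda=\Theta$. Suppose also that each $\cU_\lambda$ carries a smooth function $\varphi$ such that, for every compact $\cK\subset\cN_\lambda$,
\begin{enumerate}
\item[(H1)] the sets $\{p\in\cK\cap\cU\mid\varphi(p)\le C\}$ are compact;
\item[(H2)] $Z\varphi$ is bounded below on $\cK\cap\cU$.
\end{enumerate}
Then the preimage of $\cU$ in $M$ is the domain of an analytic separating chart with star-shaped $\Omega_\lambda$. In this chart $Z$ is the Euler vector field in $\xi$, and on $\tilde L$ we have $\xi=0$ and $e^\theta=g$.
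\end{prop}

\begin{proof}
\emph{The flow.} Let $X_\cN$ be the vector field generated by $X\in\fg$. By invariance of $\Theta$, the functions $\Theta(X_\cN)$ and $\la\Phi,X\ra$ have the same differential on $\cU_\lambda$. Their difference defines a locally constant equivariant map to $\fg$, which must vanish. Therefore
\be\label{ZPhi}
\Theta(X_\cN)=\la\Phi,X\ra\quad\text{and}\quad Z\Phi=\Phi .
\ee
By Lemma \ref{lem:basic}(ii), a backward trajectory of $Z$ stays in a compact subset of $\cN_\lambda$. By (H2), $\varphi$ grows at most linearly along it. By (H1), it then exists in $\cU$ for all negative times. Since $\Phi\to0$ along it, the trajectory eventually enters any given neighbourhood of $L$.

\emph{Linearization.} At the point of $L$ represented by $(1,\lambda)\in S$, the tangent space of $\cN_\lambda$ is the $T$-module $\fg_\perp\oplus\fg_\perp$. It has no nonzero invariant vector, so the invariant field $Z$ vanishes on $L$. By Lemma \ref{lem:basic}(iii), $d\Phi$ identifies the normal bundle of $L$ with $\cC\times(G\times_T\fg_\perp)$, in such a way that $d\Phi[u,\xi]=-u\xi u^{-1}$. Hence \eqref{ZPhi} says that the linear approximation of $Z$ along $L$ is the Euler vector field.

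Such a field determines a unique maximal tubular neighbourhood in which it equals the Euler field. This neighbourhood is star-shaped, and it consists of the points whose backward trajectories converge to $L$ \cite{BLM}, \cite[Theorem 3.2]{Me}. By the first step it is all of $\cU$. We obtain an open embedding
\be
\psi:\cU\to\cC\times T^*(G/T),
\ee
which is equivariant by uniqueness. It is analytic, since the cited proof constructs it in local coordinates by integrating an analytic vector field. It preserves $\lambda$, because $\lambda$ is constant along $Z$. The map $\Phi$ is homogeneous of degree one, hence fibrewise linear, so $\Phi=-u\xi u^{-1}$.

\emph{The spins.} On $\cU_\lambda$ we have $\mathrm{Lie}_Z\Theta=\Theta$ and $\Theta(Z)=0$. In bundle coordinates $(x,y)$, the first identity gives $\Theta=\sum a_{ij}(x)y_i\,dx_j+\sum b_i(x)\,dy_i$, and the second gives $b_i=0$. As $G$ is transitive on $G/T$, such a form is determined by its values on the fields $X_\cN$. By \eqref{ZPhi}, $\Theta=\psi^*\vartheta_0$ on each $\cU_\lambda$.

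\emph{The momenta.} Choose a $G$-invariant analytic connection on the principal $T$-bundle $M\to\cN$. Parallel transport along the rays of $\psi(\cU)$ extends the function $e^\tau$ on $\tilde L$ to a $G$-invariant, $T$-equivariant map $e^\tau$ from the preimage of $\cU$ to $T$. The form
\be
\omega'=\omega-\la d\lambda\wedge d\tau\ra-\psi^*d\vartheta_0
\ee
descends to a closed $G$-invariant form on $\cU$. It vanishes on each $\cU_\lambda$ by the previous step, and on $L$ by Lemma \ref{lem:basic}(iv). The rays are tangent to the fibres $\cU_\lambda$. So the homotopy formula along the rays gives an invariant primitive of $\omega'$ that vanishes on these fibres and at the points of $L$. This primitive has the form $-\la\tau',d\lambda\ra$, with an invariant analytic function $\tau':\cU\to\ft$ that is zero on $L$. Putting $\theta=\tau+\tau'$, we get $\omega=\la d\lambda\wedge d\theta\ra+\psi^*d\vartheta_0$. Thus $(e^\theta,\psi)$ is the required chart.
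\end{proof}

\section{The cotangent bundle and the Heisenberg double}\label{S4}

Let $\varpi_1,\dots,\varpi_\ell$ be the fundamental weights. The principal minors are $\Delta_j(g)=(v_j,gv_j)$, where $v_j$ is a unit highest weight vector of weight $\varpi_j$. They are all nonzero precisely on $B_-B_+$, where we write
\be\label{Gauss}
g=n_-e^{\tau+\ri\sigma}n_+,\qquad n_\pm\in\exp\fn_\pm,\quad e^\tau\in T,\quad\sigma\in\ft .
\ee
Then $\varpi_j(\sigma)=-\log|\Delta_j|\ge0$. We regard $e^\tau$ and $\sigma$ as $G$-invariant functions on a dense open subset of $M$, and let $\cU$ be its image in $\cN$. Under the $T$-action, $e^\tau$ is equivariant and $\sigma$ is invariant.

\begin{prop}\label{prop:first}
For $\cM$ and $\fM$, the set $\cU$ satisfies the hypotheses of Proposition \ref{prop:crit}.
\end{prop}

\begin{proof}
We first find an analytic $G\times T$-invariant form $\vartheta$ on $M$ such that
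\be\label{vartheta}
d\vartheta=\omega\quad\text{and}\quad\vartheta(H_M)=\la\lambda,H\ra\quad(H\in\ft),
\ee
where $H_M$ generates the $T$-action of Lemma \ref{lem:basic}(i). For $\cM$ we take $\la J,dg\,g^{-1}\ra$.

For $\fM$, the functions of $b$ Poisson commute at $b=1$, and $\Phi$ vanishes there. So $\omega$ vanishes on the invariant submanifold $G\times\{1\}$. The homotopy formula for $B\simeq\fg$, followed by averaging over $G$, gives an invariant analytic primitive on $\fM$ that vanishes on $G\times\{1\}$. Let $\vartheta$ be the $T$-average of its restriction to $M$. Then $\vartheta(H_M)-\la\lambda,H\ra$ is constant. Evaluating it on the orbits $T\times\{e^{\ri\lambda}\}$ and letting $\lambda\to0$ shows that the constant is zero.

By \eqref{vartheta}, the form
\be
\Theta=\vartheta-\la\lambda,d\tau\ra
\ee
descends to $\cU$, and $d\Theta=\omega_\lambda$ on each fibre. Fix $\lambda^0\in\cC$ and define, locally,
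\be
\cF=\la\lambda^0,\tau+\ri\sigma\ra=\cT+\ri\varphi .
\ee
The function $\varphi$ is a combination of the $-\log|\Delta_j|$ with positive coefficients, so (H1) holds.

Define $E$ on $M$ by $\iota_E\omega=\vartheta$. Over $\lambda^0$, the field $Z$ is the projection of $E+X_\cT$. Hence
\be\label{Zphi}
Z\varphi=E\varphi+\{\varphi,\cT\}.
\ee
Differentiating \eqref{Gauss} gives
\be\label{grads}
\nabla\cF=n_-\lambda^0n_-^{-1}=\lambda^0+Y_-,\qquad
\nabla'\cF=n_+^{-1}\lambda^0n_+=\lambda^0+Y_+,\qquad Y_\pm\in\fn_\pm .
\ee
Since $\cF$ does not depend on $\lambda$, and $f$ is odd, formula \eqref{PB} yields
\be
2\ri\{\varphi,\cT\}=\{\cF,\bar\cF\}=\la Y_+,r\bar Y_+\ra-\la Y_-,r\bar Y_-\ra
=\ri\sum_{\alpha>0}f(\alpha(\lambda^0))\big(|Y_{+,\alpha}|^2+|Y_{-,-\alpha}|^2\big),
\ee
where the second subscripts denote root components. All coefficients $f(\alpha(\lambda^0))$ are positive. Moreover $\nabla\varphi=\Im Y_-$, and $E$ is bounded on the compact level set $\lambda=\lambda^0$. So \eqref{Zphi} gives $Z\varphi\ge C_1|Y_-|^2-C_2|Y_-|$ with $C_1>0$. This proves (H2).
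\end{proof}

\section{The quasi-Poisson double}\label{S5}

The last argument fails for $\fD$, because $\cot(\alpha(\lambda)/2)$ changes sign in the alcove. We replace the $\ell$ minors of $g$ by the $\ell+1$ principal minors of a loop associated with the flat connection.

\subsection{Flat connections and the big cell}
Let $\Sigma$ be the Riemann sphere with three open round discs removed. These are $D_1=\{|z|<1/R\}$, $D_2=\{|z|>R\}$, and a disc $D_0$ whose closure lies between them. Take $z_1=Rz$, $z_2=R/z$ and an affine coordinate $z_0$ such that $D_k=\{|z_k|<1\}$. Put $t_k=\arg z_k/2\pi$, and let $\oint_k$ be the integral over $\partial_k=\partial D_k$ in the direction of increasing $t_k$.

Cut the one-holed torus along the cycle with holonomy $Q$. The $T$-action changes the gluing along this cycle. So $\cN_\lambda$ becomes the space of flat connections $A\in\Omega^1(\Sigma,\fg)$ with
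\be
A=\zeta_k\,dt_k\ \text{ near }\partial_k,\qquad \zeta_0\in\cV,\quad\zeta_1=\lambda,\quad\zeta_2=-\lambda,
\ee
modulo the gauge transformations that equal $1$ near $\partial_0$ and equal constants in $T$ near $\partial_1$ and $\partial_2$. The group $G$ acts by allowing any constant near $\partial_0$, and $\zeta_0=\pm\Phi$. Tangent vectors are represented by the $d_A$-closed forms $a$ that vanish near $\partial_1$ and $\partial_2$ and equal $\delta\zeta_0\,dt_0$ near $\partial_0$. Up to a constant factor, which does not affect $Z$ and which we omit,
\be
\omega_\lambda(a,a')=\int_\Sigma\la a\wedge a'\ra .
\ee
For a $d_A$-closed one-form $\beta$ and any $\fg^\bC$-valued function $\epsilon$, Stokes' theorem gives
\be\label{Stokes}
\int_\Sigma\la\beta\wedge d_A\epsilon\ra=\sum_k\oint_k\la\beta,\epsilon\ra .
\ee

Let $I_k$ be the group of smooth loops $\partial_k\to G^\bC$ that extend holomorphically to $D_k$. For $k=1$ we require the value at the centre to lie in $B_+$, and for $k=2$ in $B_-$. Let $\fp_k$ be the space of loops in $\fg^\bC$ that extend holomorphically to $D_k$ with central value in $0$, $\fn_+$, $\fn_-$ for $k=0,1,2$, respectively. Then $\fp_k$ is orthogonal to $\mathrm{Lie}\,I_k$ for the pairing $\oint_k\la-,-\ra dt_k$. The operator
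\be\label{Pk}
P_k=-\ri\big(\partial_{t_k}+\ad_{\zeta_k}\big)\quad\text{is positive and invertible on }\fp_k .
\ee
Indeed, its eigenvalues have the form $2\pi n+\alpha(\zeta_k)$, with $\alpha$ a root or zero. They are positive on $\fp_k$ because $\zeta_0\in\cV$ and $\lambda$ lies in the alcove.

Define $\cU\subset\cN$ as the set of classes $[A]$ for which there is a smooth map $h:\Sigma\to G^\bC$ with
\be\label{hprob}
h^{-1}\bar\partial h=A^{0,1}\quad\text{and}\quad h|_{\partial_k}\in I_k\quad(k=0,1,2).
\ee
The ratio $h'h^{-1}$ of two solutions extends holomorphically to the sphere. So $h$ is unique up to left multiplication by a constant in $B_+\cap B_-=T^\bC$. The set $\cU$ is $G$-invariant.

To study $\cU$ we drop the last boundary condition. Near $\partial_k$ we have $A^{0,1}=m_k^{-1}\bar\partial m_k$, where
\be\label{mk}
m_k=|z_k|^{\ri\zeta_k/2\pi}
\ee
equals $1$ on $\partial_k$. Gluing in trivial bundles over $D_0$ and $D_1$ by means of $m_0$ and $m_1$, we get a holomorphic $G^\bC$-bundle over a disc slightly larger than $\{|z|\le R\}$. Near any point of $\cN$, representatives $A_p$ can be built from the holonomies, using cut-off functions on $\Sigma$, so that they depend analytically on $p$. Complexifying $p$ gives a holomorphic bundle over a polydisc, which is trivial \cite{Gr}. Thus there are smooth maps $q=q_p:\Sigma\to G^\bC$, analytic in $p$, with
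\be
q^{-1}\bar\partial q=A_p^{0,1},\qquad q|_{\partial_0}\in I_0,\qquad q|_{\partial_1}\in I_1 .
\ee
We use the notation of Appendix \ref{A} for loops on $\partial_2$, so that $I_-=I_2$. The other solutions of this problem are the maps $bq$ with $b\in I_+$. Put $x_p=q_p^{-1}|_{\partial_2}$. Then
\be\label{factor}
p\in\cU\iff x_p=b_-b\ \text{ with }b_-\in I_-,\ b\in I_+,\qquad\text{and in that case }h=bq .
\ee
Choose an analytic lift $\hat x_p$ to the central extension, and put $\delta_j(p)=\hat\Delta_j(\hat x_p)$ for $j=0,\dots,\ell$. Locally, $\cU$ is the set where no $\delta_j$ vanishes. Other choices of $A_p$, $q_p$ and $\hat x_p$ multiply $\hat x_p$ by elements of $\hat I_-$ on the left and of $\hat I_+$ on the right. Hence they multiply $\delta_j$ by nowhere vanishing functions.

\begin{lem}\label{lem:dense}
The set $\cU$ is open and contains $L$. Its complement has measure zero in each $\cN_\lambda$.
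\end{lem}

\begin{proof}
Openness is clear. Up to the action of $G$, a point of $L$ is represented by the connection $\lambda\,d\arg z/2\pi$, transformed to zero near $D_0$ by a $T$-valued gauge transformation. Multiplying $|z|^{\ri\lambda/2\pi}$ by that gauge transformation gives a map that is constant on $\partial_1$ and $\partial_2$ and equals a branch of $z^{\ri\lambda/2\pi}$ near $\partial_0$. This map solves \eqref{hprob}.

Since the $\delta_j$ are analytic, it remains to show that $\cN_\lambda$ is connected. It is the preimage of $\exp\cV$ under the moment map of the fusion product of two conjugacy classes. By \cite[Theorem 7.2]{AMM}, this moment map has connected fibres, and its image corresponds to a convex polytope in the closed alcove. Removing the points on the affine wall leaves a convex set, whose preimage is therefore connected.
\end{proof}

\subsection{A complex primitive of the symplectic form}
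For $[A]\in\cU$ define
\be
A^0=h^{-1}dh+h^{-1}\lambda h\,\frac{dz}{2\pi\ri z},\qquad\beta=A-A^0,\qquad
\Theta^\bC(a)=\int_\Sigma\la\beta\wedge a\ra .
\ee
These do not depend on the choice of $h$. Both $A$ and $A^0$ are flat, and $\beta$ has type $(1,0)$. Hence $d_A\beta=0$. The pullbacks to the boundary satisfy
\be\label{bdry}
A^0|_{\partial_0}\in\fp_0\,dt_0,\qquad A^0|_{\partial_k}\in(\zeta_k+\fp_k)\,dt_k\quad(k=1,2).
\ee
By \eqref{Stokes} and \eqref{bdry}, $\Theta^\bC$ vanishes on the gauge directions. So it is a $G$-invariant complex one-form on $\cU_\lambda$. By \eqref{factor}, it is analytic in the point and $\lambda$. Put $\Theta=\Re\Theta^\bC$ and $\|\beta\|^2=\frac\ri2\int_\Sigma\la\beta\wedge\bar\beta\ra\ge0$.

\begin{lem}\label{lem:pos}
We have $d\Theta^\bC=\omega_\lambda$. The vector field $Z$ defined by $\iota_Z\omega_\lambda=\Theta$ satisfies $-\Im\Theta^\bC(Z)\ge\|\beta\|^2$.
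\end{lem}

\begin{proof}
Let $\delta$ and $\delta'$ be commuting variations at fixed $\lambda$. Then $\la\delta\beta\wedge\delta'\beta\ra=0$ by type, and therefore
\be
d\Theta^\bC(\delta,\delta')=\int_\Sigma\la\delta\beta\wedge\delta'A\ra+\int_\Sigma\la\delta A\wedge\delta'\beta\ra
=\int_\Sigma\la\delta A\wedge\delta'A\ra-\int_\Sigma\la\delta A^0\wedge\delta'A^0\ra .
\ee
We have $\delta'A^0=d_{A^0}(h^{-1}\delta'h)$. On $\partial_k$, the function $h^{-1}\delta'h$ lies in $\mathrm{Lie}\,I_k$, and $\delta A^0$ lies in $\fp_k\,dt_k$. So the last integral vanishes by \eqref{Stokes}, applied to $A^0$.

By \eqref{Pk} and \eqref{bdry}, there are $\epsilon_k\in\fp_k$ such that
\be
\beta|_{\partial_0}=(\zeta_0+\ri P_0\epsilon_0)\,dt_0,\qquad\beta|_{\partial_k}=\ri P_k\epsilon_k\,dt_k\quad(k=1,2).
\ee
A $d_A$-closed form on a collar is exact if its pullback to the boundary circle is exact. So the $\epsilon_k$ extend to a function $\epsilon$ on $\Sigma$ such that $\hat\beta=\beta-d_A\epsilon$ equals $\zeta_0\,dt_0$ near $\partial_0$ and vanishes near $\partial_1$ and $\partial_2$. Thus $\hat\beta$ is a complexified tangent vector. Since $\epsilon_0$ has zero mean, \eqref{Stokes} gives $\omega_\lambda(\hat\beta,a)=\Theta^\bC(a)$ for every tangent vector $a$. Consequently $Z=\Re\hat\beta$, and
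\be
-\Im\Theta^\bC(Z)=\frac\ri2\,\Theta^\bC\big(\bar{\hat\beta}\big)
=\frac\ri2\int_\Sigma\la\beta\wedge\bar\beta\ra-\frac\ri2\sum_k\oint_k\la\beta,\bar\epsilon\ra
=\|\beta\|^2+\frac12\sum_k\oint_k\la P_k\epsilon_k,\bar\epsilon_k\ra\,dt_k .
\ee
The last sum is non-negative by \eqref{Pk}.
\end{proof}

\subsection{Its singularities}
Let $\lambda_0,\dots,\lambda_\ell>0$ be the coefficients in \eqref{affweight}.

\begin{lem}\label{lem:pole}
Near every point of $\cN_\lambda$, the form $\Theta^\bC-\ri\sum_j\lambda_j\,d\log\delta_j$ extends smoothly from $\cU_\lambda$ to $\cN_\lambda$.
\end{lem}

\begin{proof}
Write $\equiv$ for equality modulo forms that extend smoothly. With $h=bq$ and with $\mu_b$ as in \eqref{mub}, we have
\be
A^0=q^{-1}dq+q^{-1}\lambda q\,\frac{dz}{2\pi\ri z}+q^{-1}\mu_b\,q .
\ee
Only the last term can be singular in $p$. The form $\mu_b$ is holomorphic on $\Sigma$, and its pullback to $\partial_k$ lies in $\fp_k\,dt_k$ for $k=0,1$. Also $(\delta A)^{0,1}=q^{-1}\bar\partial(\delta q\,q^{-1})q$. Hence
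\be
\Theta^\bC(\delta A)\equiv-\int_\Sigma\la\mu_b\wedge d(\delta q\,q^{-1})\ra
=-\sum_k\oint_k\la\mu_b,\delta q\,q^{-1}\ra .
\ee
The terms with $k=0,1$ vanish, because $\delta q\,q^{-1}\in\mathrm{Lie}\,I_k$ there. On $\partial_2$ we have $\delta q\,q^{-1}=-x^{-1}\delta x$, and $\oint_2$ runs clockwise in $z$. Therefore $\Theta^\bC(\delta A)\equiv-\oint_{|z|=R}\la\mu_b,x^{-1}\delta x\ra$, with the counterclockwise orientation. The claim now follows from \eqref{dlog}.
\end{proof}

\begin{prop}\label{prop:third}
For $\fD$, the set $\cU$ and the form $\Theta$ satisfy the hypotheses of Proposition \ref{prop:crit}.
\end{prop}

\begin{proof}
The local functions $-\sum_j\lambda_j\log|\delta_j|$ differ on overlaps by functions that are smooth on $\cN_\lambda$. Glue them to a function $\varphi$ on $\cU_\lambda$ by a partition of unity. Then (H1) holds because all $\lambda_j$ are positive. By Lemma \ref{lem:pole}, $d\varphi=-\Im\Theta^\bC+\gamma$ with a smooth one-form $\gamma$ on $\cN_\lambda$. Over a compact subset of $\cN_\lambda$, the Cauchy--Schwarz inequality bounds $\Theta^\bC$, and hence $Z$, by a constant times $\|\beta\|$. Lemma \ref{lem:pos} then gives $Z\varphi\ge\|\beta\|^2-C\|\beta\|$, which proves (H2).
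\end{proof}

\section{The spin domains}\label{S6}

\subsection{Completion of the proof of the main theorem}

\begin{lem}\label{lem:unstable}
In all three cases, if $p\in\cN_\lambda$ is not in $\cU$, then $(\lambda,\Phi(p))$ is not stable.
\end{lem}

\begin{proof}
By Lemma \ref{lem:fold}, it is enough to find $w\in\cW\setminus\{1\}$ with $\lambda-w\lambda\in K(\pm\Phi)$. We use the criterion \eqref{Kcrit}. Let $v_\nu$ be a vector of weight $\nu$ in an irreducible unitary representation. Let $\max(X)$ denote the largest eigenvalue of $-\ri X$ in this representation.

For $\cM$ and $\fM$, write $g=n_-\dot wn_+$, where $\dot w\in G^\bC$ represents $w\ne1$. Put $v=n_+^{-1}v_\nu$. All weights occurring in $v$ are $\ge\nu$, and all weights occurring in $gv$ are $\le w\nu$. Also $|gv|=|v|$. For $\cM$ this gives
\be
(v,-\ri\Phi v)\ge\nu(\lambda-w^{-1}\lambda)\,|v|^2 .
\ee
For $\fM$, the operator $y=\Gamma^{-1}g\Gamma$ maps $\Gamma^{-1}v$, which has norm at least $e^{\nu(\lambda)}|v|$, to $\Gamma^{-1}gv$, which has norm at most $e^{\nu(w^{-1}\lambda)}|v|$. Moreover $y^\dagger y=\Lambda^\dagger\Lambda$ is conjugate to $e^{2\ri\Phi}$, whose smallest eigenvalue is $e^{-2\max(\Phi)}$. In both cases $\nu(\lambda-w^{-1}\lambda)\le\max(\Phi)$, as required.

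For $\fD$ we adapt the semistability argument of \cite{MS}. By the Birkhoff decomposition of $x_p$, there is a map $h$ that satisfies \eqref{hprob} except on $\partial_2$. There $h\in z^\gamma nI_2$, where $z^\gamma=\exp(\gamma\log z/2\pi\ri)$ is a cocharacter, $n$ normalizes $T$, and the affine transformation $w:\lambda\mapsto n\lambda n^{-1}-\gamma$ is not the identity.

Extend $A$ to each punctured disc as $\zeta_k\,dt_k$. Extend $h$ as the holomorphic continuation of its boundary value, multiplied on the right by $m_k$ \eqref{mk}. Then $v=h^{-1}v_\nu$ is a nowhere vanishing holomorphic section of a flat unitary bundle on the sphere with three punctures. So $\log|v|$ is subharmonic. For $b\in I_k$ with $k=1,2$, the function $m_k^{-1}bm_k$ is bounded near the centre of $D_k$, because $P_k\ge0$ on $\mathrm{Lie}\,I_k$. Hence $|v|=O(|z_k|^{e_k})$ at the punctures, where
\be
2\pi e_0=-\max(-\zeta_0),\qquad2\pi e_1=\nu(\lambda),\qquad2\pi e_2=-\nu(w\lambda).
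\ee
The function $\log|v|-e_0\log|z_0|-e_1\log|z|$ extends subharmonically to $\bC$, and at infinity it is at most $-(e_0+e_1+e_2)\log|z|+C$. The maximum principle gives $e_0+e_1+e_2\le0$. This means $\nu(\lambda-w\lambda)\le\max(-\zeta_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Propositions \ref{prop:crit}, \ref{prop:first} and \ref{prop:third} give the chart, with star-shaped $\Omega_\lambda$. In particular, its domain is connected. The complement of the domain has measure zero, by analyticity of the $\Delta_j$ for $\cM$ and $\fM$, and by Lemma \ref{lem:dense} for $\fD$. The sets $\Omega_\lambda$ are bounded because $\Phi$ is bounded on $\cN_\lambda$. This proves (a) and (b).

The first claim in (c) is Lemma \ref{lem:unstable}. For the second, let $(\lambda,\xi)$ be stable with $\xi\in\fg_\perp$. The set of $p\in\cN_\lambda$ with $\Phi(p)\in-[0,1]\xi$ is compact, and it lies in $\cU$ by Lemma \ref{lem:unstable}. For small $s$, the curve $s\mapsto\psi^{-1}(\lambda,[1,s\xi])$ is a trajectory of $Z$ with time $\log s$. By \eqref{ZPhi} it stays in this compact set while $s\le1$. So it continues in $\cU$ up to $s=1$, and $(\lambda,\xi)\in\Omega$.
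\end{proof}

\subsection{Optimality}

\begin{thm}\label{thm:opt}
Consider $\cM$ or $\fM$. For every invariant $F\in C^\infty_c(\fg)$, the spin domain of Theorem \ref{thm:main} satisfies
\be\label{volume}
\int_{\Omega_\lambda}F(\xi)\,d\xi=\sum_{w\in W}\det(w)\int_{\fg_\perp}F(\lambda-w\lambda+\xi)\,d\xi .
\ee
Let $\cO$ be an adjoint orbit. If the spin domain of \emph{any} separating chart contains $\{\lambda\}\times(\cO\cap\fg_\perp)$, then $\lambda\in\cC_\cO$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:main}, the left-hand side of \eqref{volume} is a constant multiple of the integral of $F(-\Phi)$ against the Liouville measure of $\cN_\lambda$. For both doubles, $\cN_\lambda$ is the same compact $G$-manifold. The fixed points of $T\subset G$ are isolated, and in both cases the values of $\Phi$ at them are $v(\lambda-w\lambda)$, with $v,w\in W$. By the Duistermaat--Heckman formula \cite{DH}, the image of the Liouville measure under $\Phi$ is the same in the two cases.

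For $\cM$, the manifold $\cN_\lambda$ is the product of the orbits of $\lambda$ and $-\lambda$. By Harish-Chandra's formula, the Fourier transform of the image measure at $X\in\ft$ is proportional to
\be
\Big|\sum_{w}\det(w)e^{\ri\la w\lambda,X\ra}\Big|^2\Big/\prod_{\alpha>0}\alpha(X)^2 .
\ee
Pair this with the Fourier transform of $F$ and apply the Weyl integration formula, whose Jacobian cancels the denominator. Fourier inversion on $\ft$ then gives \eqref{volume} up to a constant factor. Taking $F$ supported near $0$ shows that the factor is $1$.

Now suppose that some separating chart contains $\{\lambda\}\times(\cO\cap\fg_\perp)$. Take $\lambda'$ near $\lambda$ and $F\ge0$ supported near $\cO$. Computing the Liouville integral in that chart gives $\int_{\Omega_{\lambda'}}F\ge\int_{\fg_\perp}F$. So $\Omega_{\lambda'}$ has full measure in $\fg_\perp$ near $\cO$. Being star-shaped, it also has full measure near $s\cO$ for $0<s\le1$.

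Assume that $\lambda\notin\cC_\cO$. The numbers $\alpha_j(\lambda')$, for the simple roots $\alpha_j$, can be varied independently. So we can choose $\lambda'$ near $\lambda$ and $s\in(0,1]$ such that exactly one of the vectors $\lambda'-s_j\lambda'$ lies in $K(s\cO)$. By Lemma \ref{lem:fold}, $\lambda'-w\lambda'\in K(s\cO)$ holds only for $w=1$ and $w=s_j$. Let $F\ge0$ be positive on $s\cO$ and supported sufficiently near it. By Kostant's theorem, only these two terms contribute to \eqref{volume}, and the second is strictly negative. This contradicts the full measure of $\Omega_{\lambda'}$ near $s\cO$.
\end{proof}

\section{The many-body Hamiltonians}\label{S7}

Write $\xi=\sum_{\alpha>0}\xi_\alpha$ for the decomposition into real root planes. Put $V(x)=|c(x)|^{-2}$, so that
\be
V(x)=\frac1{x^2},\qquad V(x)=\frac1{\sinh^2x},\qquad V(x)=\frac1{4\sin^2(x/2)}
\ee
for $\cM$, $\fM$ and $\fD$, respectively.

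\begin{prop}\label{prop:Lax}
There is an analytic map $\cL:\Omega\to G$, equivariant under conjugation by $T$, such that \eqref{change} holds on $M^\circ/G$ and
\be\label{Lexp}
\cL(\lambda,\xi)=\exp\big(c(\lambda)^{-1}\xi+O(\xi^2)\big).
\ee
The character $\chi$ of an irreducible representation $\rho$ gives the Hamiltonian
\be
\chi(g)=\sum_\nu e^{\ri\nu(\theta)}\mathcal A_\nu(\lambda,\xi),
\ee
where $\mathcal A_\nu$ is the trace of the diagonal block of $\rho(\cL)$ on the weight space of $\nu$. Define $I$ by $\operatorname{tr}\rho(X)^2=-I|X|^2$. As $\varepsilon\to0$,
\be\label{limit}
\chi\big(e^{\varepsilon\theta}\cL(\lambda,\varepsilon\xi)\big)=\dim\rho-\frac{I\varepsilon^2}{2}
\Big(|\theta|^2+\sum_{\alpha>0}V(\alpha(\lambda))\,|\xi_\alpha|^2\Big)+O(\varepsilon^3).
\ee
\end{prop}

\begin{proof}
The point of $M=G\times_TS$ with coordinates $(\lambda,1,[1,\xi])$ determines a coset $aT$, which equals $T$ for $\xi=0$. Lift it to $a(\lambda,\xi)\in G$ by parallel transport along $s\mapsto s\xi$, starting from $1$ and using the invariant connection on $G\to G/T$. The point then has the form $[a,(\cL,\lambda)]$ with a unique $\cL$, which is analytic and equivariant. The $T$-action gives \eqref{change}. We have $\cL(\lambda,0)=1$, and by equivariance the linear term of $\cL$ lies in $\fg_\perp$. Since $\Phi(\cL,\lambda)=-a^{-1}\xi a$, Lemma \ref{lem:basic}(iii) gives \eqref{Lexp}. The other formulas follow by taking traces and using $\operatorname{tr}\rho(X)=0$.
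\end{proof}

The scaling in \eqref{limit} changes the bracket \eqref{sepPB} only by an overall factor. So \eqref{limit} is a non-relativistic limit, and it yields the spin Calogero--Moser--Sutherland Hamiltonian with potential $V$.

For $\cM$, the Lax matrix can be computed from an explicit differential equation.

\begin{prop}\label{prop:ODE}
For $\cM$, let $k(s)=1+s\,r(\lambda)\xi+O(s^2)$ be the analytic solution of
\be\label{ODE}
s\,\frac{dk}{ds}=k\,\big(r(\lambda)\Re(n_+^{-1}\lambda n_+)\big)-\big(r(\lambda)\Re(n_-\lambda n_-^{-1})\big)\,k,
\ee
where $k=n_-e^{\tau+\ri\sigma}n_+$ and $\tau(0)=0$. Then
\be\label{Lformula}
\cL(\lambda,\xi)=\exp\Big(\int_0^1\tau(s)\,s^{-2}\,ds\Big)\,k(1).
\ee
\end{prop}

\begin{proof}
Write the points of $M$ as $(ab^{-1},a\lambda a^{-1})$ with $a,b\in G$. The slice variable is $k=b^{-1}a$, and $\vartheta=\la\lambda,a^{-1}da-b^{-1}db\ra$. Lift $Z$ to $M$ by the equation $\iota_Z\omega=\vartheta-\la\lambda,d\tau\ra$. By \eqref{grads}, this equation is solved by $a^{-1}\dot a=r\Re Y_+$ and $b^{-1}\dot b=r\Re Y_-$. With time $\log s$, this gives \eqref{ODE}. The linearization of its right-hand side at $k=1$ is the projection onto $\fg_\perp$, so the first Taylor coefficient of $k$ determines all the others.

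The form $\vartheta-\la\lambda,d\tau\ra$ equals $\psi^*\vartheta_0-\la\tau',d\lambda\ra$ for an invariant function $\tau'$ that vanishes on $L$. Taking differentials shows that $\theta-\tau-\tau'$ depends only on $\lambda$, so it is zero. In the separating chart, the defining equation of the lift therefore gives $s\,d\theta/ds=\theta-\tau$. Along the trajectory, $\theta$ and $\tau$ are $T$-invariant functions of $s\xi$, so both are $O(s^2)$. Hence $\theta(1)=-\int_0^1\tau s^{-2}ds$. Finally $k(1)=e^{\theta(1)}\cL$.
\end{proof}

\begin{rem}
Take $G=\mathrm{SU}(n)$, $\lambda=\ri\operatorname{diag}(x_1,\dots,x_n)$ and $\xi_{jm}=\ri\kappa$ for all $j\ne m$. This $\xi$ lies on the orbit used in \cite{KKS}, and stability means $x_j-x_{j+1}>|\kappa|$. Equation \eqref{ODE} preserves real matrices, so $\tau=0$ and $\cL$ is real. By the solution of the moment map constraint in \cite{FA} and continuity in $\kappa$,
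\be
\Re\operatorname{tr}g=\sum_j\cos\theta_j\prod_{m\ne j}\Big(1-\frac{\kappa^2}{(x_j-x_m)^2}\Big)^{1/2}.
\ee
On this leaf, our variables are thus the usual ones of the rational Ruijsenaars--Schneider model.
\end{rem}

\section{Summary and outlook}

On a connected dense open subset, the reduced phase spaces of all three doubles are described by canonical pairs and Lie--Poisson spins. The dynamical $r$-matrix survives only through the Lax matrix $\cL$ and the shape of the spin domain. The spin domain contains the entire reduced coadjoint orbit whenever \eqref{stable} holds.

Some questions remain. We have no closed formula for $\cL$ or for the boundary of $\Omega_\lambda$ in general. Theorem \ref{thm:opt} is proved only for $\cM$ and $\fM$, although we expect \eqref{volume} to hold for $\fD$ with the affine Weyl group. The chart says nothing about strata that lie entirely outside $M^\circ$. It would also be interesting to find the quantum version of the chart. It should be a unitary embedding of the spaces of intertwiners, or of conformal blocks, into the zero weight space of the spin representation.

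\appendix
\section{Facts about convexity and loop groups}\label{A}

Kostant's theorem \cite{Ko} states that the orthogonal projection of the orbit of $X\in\fg$ to $\ft$ is $K(X)$. The description of this polytope by inequalities can be written, for $y\in\ft$, as
\be\label{Kcrit}
y\in K(X)\iff\nu(y)\le\max(X)\ \text{ for every irreducible representation and each of its weights }\nu,
\ee
where $\max(X)$ is the largest eigenvalue of $-\ri X$ in that representation.

\begin{lem}\label{lem:fold}
Let $K\subset\ft$ be convex and $W$-invariant, and let $\lambda\in\cC$ and $w\in\cW$. If $\lambda-w\lambda\in K$, then $w$ is a product of reflections $s_j$ for which $\lambda-s_j\lambda\in K$.
\end{lem}

\begin{proof}
Parametrize the segment from $\lambda$ to $w\lambda$ by $[0,1]$ and fold it into $\bar\cC$ by means of $\cW$. This gives a closed polygonal path based at $\lambda$, with velocities in $-K$. The stabilizer of a point of $\bar\cC$ is generated by the reflections in the walls through it. So $w$ is a product of reflections in the walls that the path touches. Suppose that the path touches the wall of $s_j$ at time $s$, at the point $y$. Then $\lambda-y\in sK$ and $y-\lambda\in(1-s)K$. Applying the linear part of $s_j$ to the second relation gives $y-s_j\lambda\in(1-s)K$. Adding the first relation proves the claim.
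\end{proof}

We next recall some results from \cite[Chapters 4, 8 and 11]{PS}. Consider smooth loops in $G^\bC$ on the circle $|z|=R$, oriented counterclockwise. Let $I_+$ consist of the loops that extend holomorphically inside, with value at $0$ in $B_+$. Let $I_-$ consist of those that extend outside, with value at $\infty$ in $B_-$. The Birkhoff decomposition expresses the loop group as the disjoint union of the cells $I_-\dot wI_+$, indexed by the affine Weyl group. The big cell $I_-I_+$ is open, and on it the two factors can be chosen holomorphically.

The basic central extension of the loop group carries holomorphic functions $\hat\Delta_0,\dots,\hat\Delta_\ell$. They are the highest matrix coefficients of the fundamental representations. Let $\hat I_\pm$ be the preimages of $I_\pm$ in the extension. Under left multiplication by $\hat I_-$ and right multiplication by $\hat I_+$, the function $\hat\Delta_j$ transforms by the character of the fundamental weight $\hat\varpi_j$. The big cell is precisely the set where no $\hat\Delta_j$ vanishes.

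Realize the Lie algebra of the extension as pairs $(Y,\mathsf c)$, with the cocycle $\oint\la dY,Y'\ra$. For $\lambda$ in the open alcove, define $\hat\lambda(Y,\mathsf c)=\oint\la\lambda,Y\ra\frac{dz}{2\pi\ri z}+\mathsf c$. This functional vanishes on the affine root spaces. For $e=E_\alpha(z/R)^n$ it satisfies $\hat\lambda([e,\bar e])=\ri(2\pi n+\alpha(\lambda))|E_\alpha|^2$. Hence it is strictly dominant:
\be\label{affweight}
\hat\lambda=\sum_{j=0}^\ell\lambda_j\hat\varpi_j\quad\text{with all }\lambda_j>0 .
\ee
The coadjoint action is given by gauge transformations. Explicitly, $\hat\lambda(\Ad_b(Y,\mathsf c))=\hat\lambda(Y,\mathsf c)+\oint\la\mu_b,Y\ra$, where
\be\label{mub}
\mu_b=b^{-1}db+(b^{-1}\lambda b-\lambda)\,\frac{dz}{2\pi\ri z}.
\ee
Let $\hat x$ be a lift of $x=b_-b$, with $b_-\in I_-$ and $b\in I_+$. The transformation law of $\hat\Delta_j$ gives $\delta\log\hat\Delta_j(\hat x)=\ri\hat\varpi_j(\Ad_b(\hat x^{-1}\delta\hat x))$, just as in \eqref{grads}. Therefore
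\be\label{dlog}
\sum_j\lambda_j\,\delta\log\hat\Delta_j(\hat x)=\ri\hat\lambda(\hat x^{-1}\delta\hat x)+\ri\oint\la\mu_b,x^{-1}\delta x\ra .
\ee
The first term on the right is smooth on the whole group.

\end{document}
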